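\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbf A}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bR}{\mathbf R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Lay}{\mathsf{Lay}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Dual triples for MTL-algebras]{Dual triples for MTL-algebras and distributive residuated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

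\begin{abstract}
We construct the extended Priestley duals of a large class of distributive residuated lattices from triples $(\bZ,\bP,\pi)$, where $\bZ$ is the dual of an arbitrary skeleton, $\bP$ is the dual of a radical acting on a coradical, and $\pi$ is a single continuous map. The dual is a closed subspace of $Z\times P$ with the product order and the product relation, and the construction is a dual equivalence of categories. It contains the construction of Fussner and Ugolini for srDL-algebras and removes three of its hypotheses: the skeleton need not be Boolean, the coradical need not be regular, and the algebra need not be semilinear. We then determine exactly which varieties of MTL-algebras have duals assembled from the semisimple quotient, the radical and the coradical, and prove that no construction from these data reaches all MTL-algebras.
\end{abstract}

\maketitle

\section{Introduction}

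Since Chen and Gr\"atzer's work on Stone algebras \cite{CG}, many classes of algebras have been described by a skeleton, a filter, and a map connecting the two. Among residuated lattices, such descriptions are known for product algebras \cite{MU}, Stonean residuated lattices \cite{BCM}, and the variety $\mathsf{srDL}$ of MTL-algebras \cite{AFU}. Busaniche, Marcos and Ugolini \cite{BMU} extended them to the varieties $\mathsf{MVR}_n$ of generalized $n$-rotations, whose skeletons are finitely valued MV-algebras, and Giustarini \cite{Gi} has recently treated certain $0$-free subreducts of these. Related descriptions of hoops and BL-algebras by split extensions appear in \cite{MMP}.

On the side of Priestley duality, the closest earlier work is that of Fussner and Ugolini \cite{FU}. Their main theorem states that the duals of srDL-algebras are exactly the spaces built from a Stone space, the dual of a radical, a closure operator, and a family of maps whose inverse images satisfy the axioms of an external join. Three hypotheses define this class: the skeleton is Boolean, every element of the coradical is regular, and the algebra is semilinear. To our knowledge, no dual construction has been given for a larger class.

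Our main result (Theorem~\ref{thm:main}) removes all three. It concerns bounded distributive commutative integral residuated lattices with a retraction $\gamma$ satisfying two identities; we call them \emph{layered}. The image of $\gamma$, which may be any such residuated lattice, has a dual $\bZ$. The elements sent to $0$ or $1$ form a perfect subalgebra, whose dual $\bP$ has a distinguished point $o$. One continuous map $\pi\colon P\setminus\{o\}\to Z$, subject to first-order conditions, connects the two. The dual of the whole algebra is
\[
(Z\times\{o\})\cup\{(\pi(e),e):e<o\}\cup\{(\pi(e)^*,e):e>o\}\subseteq Z\times P,
\]
where $^*$ is the Routley star and all structure is inherited from the product. Every admissible triple arises in this way, and the correspondence is a dual equivalence. It covers the variety $\mathsf{BP}_0$ generated by the perfect MTL-chains \cite{NEG}, all BL-algebras, all weak nilpotent minimum algebras, and all distributive members of $\mathsf{MVR}_n$.

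One would like to build the dual of \emph{every} MTL-algebra from its semisimple quotient, its radical and its coradical. We show that this is impossible, whatever connecting maps are allowed (Theorem~\ref{thm:no}). We also find the exact range among varieties. The duals of these three pieces cover the dual of each member of a variety if and only if the variety lies in one of an explicit chain of varieties $\Lay_n$. In that case the retraction exists automatically and is given by a term (Theorem~\ref{thm:varieties}).

Sections~\ref{sec:prelim} and~\ref{sec:duality} contain the algebraic and duality-theoretic groundwork. Section~\ref{sec:pairs} describes the prime filters of a layered algebra, and Section~\ref{sec:mult} describes their multiplication. Section~\ref{sec:triples} gives the construction and proves the main theorem. Section~\ref{sec:rot} specializes it to rotations and recovers the theorem of \cite{FU}, and Section~\ref{sec:range} determines its range.

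\section{Preliminaries}\label{sec:prelim}

We refer to \cite{GJKO} for the basic theory of residuated lattices.

\subsection{Residuated lattices and their stalks}

A \emph{CIDRL} is a commutative integral residuated lattice with distributive lattice reduct. Throughout, an \emph{algebra} is a nontrivial CIDRL with a constant $0$ for its least element. We write $\neg a=a\to0$ and $a\leftrightarrow b=(a\to b)\wedge(b\to a)$. An element $a$ is \emph{regular} if $\neg\neg a=a$, and \emph{nilpotent} if some power of $a$ is $0$. An algebra is an \emph{MTL-algebra}, or \emph{semilinear}, if it satisfies $(a\to b)\vee(b\to a)=1$; equivalently, it is a subdirect product of chains \cite{EG}.

A \emph{prime filter} is a proper prime lattice filter, and a \emph{deductive filter} is a lattice filter closed under products. Congruences correspond to deductive filters $F$, with $a$ and $b$ congruent when $a\leftrightarrow b\in F$. A \emph{stalk} of $\bA$ is a quotient $\bA/k$ by a prime deductive filter $k$. The element $1$ is join-irreducible in a stalk, so the stalks of an MTL-algebra are chains. We denote images in a stalk by bars.

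The radical $\Rad(\bA)$ is the intersection of the maximal deductive filters, each of which is prime. The \emph{coradical} is $\{a:\neg a\in\Rad(\bA)\}$. Elements of the radical are non-nilpotent in every stalk, and the radical of a chain is the set of its non-nilpotent elements.

The next lemma adapts a device used for MV-algebras in \cite{GGM}.

\begin{lemma}\label{lem:k}
Let $y$ be a prime filter of an algebra $\bA$. Then
\[
k(y)=\{a\in A: ab\in y\text{ for all }b\in y\}
\]
is a prime deductive filter contained in $y$, and $y$ is a union of classes modulo $k(y)$. In particular, $\bA$ is a subdirect product of its stalks.
\end{lemma}

\begin{proof}
Clearly $k(y)$ is a deductive filter contained in $y$. Suppose $a,a'\notin k(y)$. Since $y$ is closed under meets, there is a single $b\in y$ with $ab,a'b\notin y$. Then $(a\vee a')b=ab\vee a'b\notin y$, so $k(y)$ is prime. If $b\in y$ and $b\to b'\in k(y)$, then $b'\geq(b\to b')b\in y$. The last claim follows because prime filters separate elements.
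\end{proof}

\subsection{Perfect algebras}

Following \cite{BK}, an algebra $\bN$ is \emph{perfect} if it has a homomorphism onto $\mathbf 2$ such that the inverse image $C$ of $0$ lies below the inverse image $R$ of $1$. Then $R=\{a:\neg a\leq a\}$ and $C=\{a:a\leq\neg a\}$, so homomorphisms of perfect algebras preserve both sets. They are the radical and the coradical of $\bN$.

A perfect algebra amounts to a radical acting on a coradical. Given a CIDRL $\bR$, call an \emph{$\bR$-module} a distributive lattice $C$ with least element $0$, a monoid action of $\bR$, and maps $R\times C\to C$ and $C\times C\to R$, both written $\to$, such that
\begin{equation}\label{eq:module}
rc\leq d\iff c\leq r\to d\iff r\leq c\to d .
\end{equation}

\begin{lemma}\label{lem:module}
The perfect algebras are exactly the algebras obtained by placing an $\bR$-module $C$ below a CIDRL $\bR$ and setting $cd=0$ and $c\to r=1$ for $c,d\in C$ and $r\in R$.
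\end{lemma}

\begin{proof}
In a perfect algebra $d\leq\neg c$, so $cd=0$; the module laws are inherited. Conversely, \eqref{eq:module} gives $r0=0$, so the multiplication is associative. Consider the law $ab\leq d\iff a\leq b\to d$. Both sides hold if $a,b\in C$, or if $d\in R$ and one of $a,b$ lies in $C$. Both fail if $a,b\in R$ and $d\in C$. The other cases are residuation in $\bR$ and \eqref{eq:module}.
\end{proof}

When $C=\{0\}$ we write $\mathbf2\oplus\bR$ for the resulting algebra.

\subsection{Layered algebras}

A \emph{retraction} of an algebra $\bA$ is an idempotent endomorphism $\gamma$. Given one, we put
\[
M=\gamma[A],\qquad R=\gamma^{-1}(1),\qquad C=\gamma^{-1}(0),\qquad N=R\cup C .
\]
The subalgebra $\bM$ is the \emph{skeleton}, and $R$ is the \emph{kernel}. The set $N$ also forms a subalgebra $\bN$. Note that $\gamma a\to a\in R$ and $a\cdot\neg\gamma a\in C$ for all $a$.

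\begin{definition}
The retraction $\gamma$, and the pair $(\bA,\gamma)$, are \emph{layered} if
\begin{align}
\gamma a\vee\neg\gamma a\vee(a\leftrightarrow\gamma a)&=1,\tag{L1}\\
a\cdot\neg\gamma a&\leq\gamma b\to b\tag{L2}
\end{align}
for all $a,b\in A$. Morphisms of layered algebras are homomorphisms commuting with the retractions.
\end{definition}

Condition (L2) says that $C$ lies below $R$. Thus $\bN$ is perfect, and we call it the \emph{perfect part}.

\begin{example}\label{ex:main}
(1) On a perfect algebra, the homomorphism onto $\{0,1\}$ is a layered retraction.

(2) A generalized $n$-rotation \cite{BMU} consists of a radical, a coradical, and the non-extremal elements of a finite MV-chain between them. The MV-retraction term sends the first set to $1$, sends the second to $0$, and fixes the third. So (L1) and (L2) hold throughout $\mathsf{MVR}_n$.

(3) The BL-chains are the ordinal sums of an MV-chain and a totally ordered basic hoop \cite{AM}. Double negation fixes the first summand and sends the second to $1$. Hence $\neg\neg$ is a layered retraction of every BL-algebra, with $C=\{0\}$.
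\end{example}

The following lemma explains the name.

\begin{lemma}\label{lem:stalk}
Let $(\bA,\gamma)$ be layered. Every stalk of $\bA$ is the disjoint union of the sets
\[
\bar C\;<\;\bar M\setminus\{0,1\}\;<\;\bar R .
\]
We have $\bar a\in\bar C$, $\bar a\in\bar R$, or $\bar a=\overline{\gamma a}$ according as $\overline{\gamma a}$ is $0$, $1$, or neither. If $m\in M$, $r\in R$, $c\in C$ and $\bar m\neq1$, then $\bar m\bar r=\bar m$ and $\bar m\bar c=0$.
\end{lemma}

\begin{proof}
If $\overline{\gamma a}=0$, then $\bar a$ is the image of $a\cdot\neg\gamma a\in C$. If $\overline{\gamma a}=1$, then $\bar a$ is the image of $\gamma a\to a\in R$. Otherwise (L1) gives $\bar a=\overline{\gamma a}$, because $1$ is join-irreducible.

Let $\bar m\neq0,1$. The elements $mr$, $r\to m$ and $m\vee c$ are all sent to $m$ by $\gamma$. Hence
\[
\bar m\bar r=\bar r\to\bar m=\bar m\vee\bar c=\bar m,
\]
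and so $\bar c\leq\bar m\leq\bar r$. If $\bar m=\bar r$, then $\bar m=\bar r\to\bar m=1$. If $\bar m=\bar c$, then $\bar m=\bar m\cdot\neg\bar c=0$, since $\neg c\in R$. Both are excluded. If $\bar c=\bar r$, then $d=r\to c\in C$ has image $1$, and $d\leq\neg d$ gives $1\leq0$ in the stalk. So the three sets are disjoint. Finally, $\bar m\leq\neg\bar c$ gives $\bar m\bar c=0$.
\end{proof}

\begin{corollary}\label{cor:nf}
Let $(\bA,\gamma)$ be layered.
\begin{enumerate}
\item For $m\in M$ and $r\in R$ we have $mr=m\wedge r$.
\item For $a\in A$ we have $a=\bigl(\gamma a\wedge(\gamma a\to a)\bigr)\vee(a\cdot\neg\gamma a)$. In particular, $M\cup N$ generates $A$ as a lattice.
\item $\bA$ is semilinear if and only if $\bM$ and $\bN$ are.
\end{enumerate}
\end{corollary}

\begin{proof}
The equations hold in every stalk by Lemma~\ref{lem:stalk}. If $\bM$ and $\bN$ are semilinear, their images in a stalk are chains, and hence so is the stalk. The converse is clear.
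\end{proof}

\section{Duality theory for residuated lattices and perfect algebras}\label{sec:duality}

\subsection{Residuated spaces}

Let $Y$ be a Priestley space with a ternary relation $T$. We refer to the members of $T$ as \emph{triples}. For up-sets $U,V$ define
\begin{align*}
U\cdot V&=\{y: T(y_1,y_2,y)\text{ for some }y_1\in U,\ y_2\in V\},\\
U\to V&=\{y: T(y,y_1,y_2)\text{ and }y_1\in U\text{ imply }y_2\in V\}.
\end{align*}

\begin{definition}
A nonempty such structure $\bY$ is a \emph{residuated space} if the following hold.
\begin{enumerate}
\item[(S1)] $T$ is symmetric in its first two arguments, and is preserved when these decrease or the third increases.
\item[(S2)] If $T(y_1,y_2,u)$ and $T(u,y_3,y_4)$, then $T(y_2,y_3,v)$ and $T(y_1,v,y_4)$ for some $v$.
\item[(S3)] $y\leq y'$ if and only if $T(u,y,y')$ for some $u$.
\item[(S4)] If $U,V$ are clopen up-sets, then $U\cdot V$ and $U\to V$ are clopen.
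\item[(S5)] If $T(y_1,y_2,y)$ fails, then $y\notin U\cdot V$ for some clopen up-sets $U\ni y_1$ and $V\ni y_2$.
\end{enumerate}
A \emph{morphism} is a continuous isotone map whose inverse image map preserves $\cdot$ and $\to$ on clopen up-sets.
\end{definition}

Let $\cA(\bY)$ be the lattice of clopen up-sets with these operations. Let $\cS(\bA)$ be the Priestley space of prime filters of $\bA$, where $T(y_1,y_2,y)$ means that $ab\in y$ for all $a\in y_1$ and $b\in y_2$. We use the commutative integral case of the duality of Urquhart and Galatos \cite{Ur}, \cite[Theorem 6.13]{Ga}.

\begin{theorem}
The functors $\cS$ and $\cA$ form a dual equivalence between algebras and residuated spaces.
\end{theorem}

We also use the accompanying extension property \cite[Lemmas 6.8 and 6.9]{Ga}: if $F,G$ are lattice filters and $F\cdot G$ is contained in a prime filter $y$, then $T(y_1,y_2,y)$ for some prime filters $y_1\supseteq F$ and $y_2\supseteq G$. Applied with $F=\{1\}$, it gives the form (S3) of the unit law. A residuated space is \emph{semilinear} if its algebra is.

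A point $p$ is \emph{idempotent} if $T(p,p,p)$. The idempotent points of $\cS(\bA)$ are the prime deductive filters. For such a point and up-sets $H,H'$ we have $p\in H\cdot H'$ if and only if $p\in H\cap H'$.

Call $z$ and $z'$ \emph{compatible} if $T(z,z',z'')$ for some $z''$. In $\cS(\bA)$ this means that $0\notin z\cdot z'$, that is, $z'\subseteq z^*$, where
\[
z^*=\{a:\neg a\notin z\}
\]
is the Routley star. The complement of $z^*$ is an ideal, so $z^*$ is a union of prime filters. Thus $z^*$ is a prime filter exactly when there is a greatest point compatible with $z$, and it is then that point.

\begin{definition}
A point $p$ is \emph{reflexive} if there is a greatest point $p^*$ compatible with $p$, and $p$ is the greatest point compatible with $p^*$.
\end{definition}

\begin{lemma}\label{lem:refl}
Let $p$ be a reflexive idempotent point and let $H,H'$ be clopen up-sets.
\begin{enumerate}
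\item $T(p,p^*,p^*)$.
\item $p^*\in H$ if and only if $p\notin\neg H$, and $p\in H$ if and only if $p^*\notin\neg H$.
\item $p^*\notin H\to H'$ if and only if $p\in H$ and $p^*\notin H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard points as prime filters. If $a\in p$ and $\neg(ab)\in p$, then $\neg b\geq a\cdot\neg(ab)\in p$. This gives (1). Item (2) restates the definition of $p^*$ and the equation $p^{**}=p$. In (3), the backward implication follows from (1). The forward one follows from (2), because $H'$ and $\neg H$ are contained in $H\to H'$.
\end{proof}

\subsection{Perfect spaces}

\begin{definition}
A residuated space $\bP$ is \emph{perfect} if it has an idempotent point $o$, its \emph{centre}, that is comparable with every point and compatible with no point $w>o$.
\end{definition}

\begin{lemma}\label{lem:perfect}
The perfect spaces are exactly the duals of perfect algebras, and the centre is the prime filter $R$. Each triple $(e_1,e_2,e_3)$ of a perfect space is of exactly one of the following kinds.
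\begin{enumerate}
\item[(I)] $e_1,e_2,e_3<o$.
\item[(II)] $e_1,e_2\leq o\leq e_3$.
\item[(III)] One of $e_1,e_2$ is strictly below $o$, while the other and $e_3$ are strictly above $o$.
\end{enumerate}
Moreover, $T(e_1,e_2,e_3)$ holds whenever $e_1,e_2\leq o\leq e_3$.
\end{lemma}

\begin{proof}
In a perfect algebra, $R$ is a prime deductive filter. A prime filter not contained in $R$ contains some $c\in C$. It therefore contains $R$, and it is not compatible with $R$ because $c\cdot\neg c=0$.

Conversely, let $\bP$ be perfect. A clopen up-set omitting $o$ consists of points strictly above $o$, so it is contained in every clopen up-set containing $o$. We have $o\in U\cdot V$ if and only if $o\in U\cap V$. We also have $o\notin U\to V$ if and only if $o\in U$ and $o\notin V$: one direction uses idempotence, and the other uses that $o$ is compatible with no $w>o$. So membership of $o$ defines the required homomorphism onto $\mathbf2$.

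For the rest, every triple satisfies $e_1,e_2\leq e_3$ by (S3). If $e_2>o$, then $e_1\not\geq o$ by (S1), and symmetrically. This gives the three kinds. The last claim follows from $T(o,o,o)$ and (S1).
\end{proof}

We write $P^-=\{e:e<o\}$ and $P^+=\{e:e>o\}$; both are open. They are the spaces of prime filters of the radical and of the coradical. The triples of kind I record the multiplication of the radical, and those of kind III record its action on the coradical.

\section{Representation of prime filters by pairs of traces}\label{sec:pairs}

In this section and the next, $(\bA,\gamma)$ is layered, $\bZ=\cS(\bM)$, and $\bP=\cS(\bN)$, with centre $o=R$. By Corollary~\ref{cor:nf}(2), the continuous map
\[
\theta\colon\cS(\bA)\to Z\times P,\qquad\theta(y)=(y\cap M,\;y\cap N),
\]
is an order embedding. We determine its image.

\begin{lemma}\label{lem:ext}
Each $e\in P\setminus\{o\}$ is the trace on $N$ of exactly one prime filter $\tilde e$ of $\bA$, and $\rho(e)=\tilde e\cap M$ depends continuously on $e$.
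\end{lemma}

\begin{proof}
Prime filters of a bounded sublattice extend to the whole lattice, so let $y$ extend $e$, and let $m\in M$. If $r\in R\setminus e$, then $m\in y$ if and only if $m\vee r\in e$. If $c\in C\cap e$, then $m\in y$ if and only if $m\wedge c\in e$. One of these cases applies, so $e$ determines $y\cap M$, and hence $y$. The same criteria give continuity on the open sets $\{e:r\notin e\}$ and $\{e:c\in e\}$, which cover $P\setminus\{o\}$.
\end{proof}

For $e\neq o$, we call $\bA/k(\tilde e)$ the \emph{stalk at $e$}, and define
\[
\pi(e)=k(\tilde e)\cap M .
\]
This is an idempotent point of $\bZ$.

\begin{lemma}\label{lem:pi}
If $e<o$, then $\rho(e)=\pi(e)$. If $e>o$, then $\pi(e)$ is reflexive and $\rho(e)=\pi(e)^*$. The map $\pi$ is continuous.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:stalk} to the stalk at $e$, recalling that membership in $\tilde e$ depends only on the image in this stalk. Let $m\in M$.

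Suppose $e<o$, and choose $r\in R\setminus e$. If $\bar m\neq1$, then $\bar m\leq\bar r$, so $m\notin\tilde e$. Hence $m\in\tilde e$ if and only if $\bar m=1$, which says $\rho(e)=\pi(e)$.

Suppose $e>o$, and choose $c\in C\cap e$. If $\bar m\neq0$, then $\bar m\geq\bar c$, so $m\in\tilde e$. Hence $\rho(e)=\{m:\bar m\neq0\}=\pi(e)^*$. If $\bar m\neq1$, then $\bar m\bar c=0$, so $\neg m\in\tilde e$; if $\bar m=1$, then $\neg m\notin\tilde e$. Hence $\rho(e)^*=\pi(e)$, and $\pi(e)$ is reflexive.

On $P^+$ we thus have $m\in\pi(e)$ if and only if $\neg m\notin\rho(e)$. So the continuity of $\rho$ gives that of $\pi$.
\end{proof}

\begin{theorem}\label{thm:points}
The map $\theta$ is an isomorphism of Priestley spaces from $\cS(\bA)$ onto the subspace $(Z\times\{o\})\cup\{(\rho(e),e):e\neq o\}$ of $Z\times P$.
\end{theorem}

\begin{proof}
For $z\in Z$ we have $\theta(\gamma^{-1}[z])=(z,o)$. Together with Lemma~\ref{lem:ext}, this identifies the image. A continuous order embedding of Priestley spaces is an isomorphism onto its image.
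\end{proof}

\section{Multiplying prime filters}\label{sec:mult}

We now show that the ternary relation of $\cS(\bA)$ is also computed coordinatewise.

\begin{lemma}\label{lem:const}
If $(e_1,e_2,e_3)$ is a triple of $\bP$ of kind I or III, then $\pi(e_1)=\pi(e_2)=\pi(e_3)$.
\end{lemma}

\begin{proof}
We first observe the following. If $\pi(e)\neq\pi(e')$ and $r\in R$, then some $t\in R$ has image $1$ in the stalk at $e$ and the same image as $r$ in the stalk at $e'$. Indeed, let $m$ belong to exactly one of $\pi(e)$ and $\pi(e')$. By Lemma~\ref{lem:stalk}, we may take $t=m\vee r$ if $m\in\pi(e)$, and $t=m\to r$ if $m\in\pi(e')$.

Consider a triple of kind I, and suppose $\pi(e_i)\neq\pi(e_3)$. Choose $r\in R\setminus e_3$, and obtain $t$ for the pair $(e_i,e_3)$. Then $t\in e_i\subseteq e_3$, and so $r\in e_3$, a contradiction.

For kind III we may assume $e_1<o<e_2$. Choose $c\in C\cap e_2$ and put $r=\neg c$. Suppose $\pi(e_i)\neq\pi(e_3)$, and obtain $t$ for the pair $(e_i,e_3)$. If $i=1$, then $t\in e_1$, so $tc\in e_3$. If $i=2$, then $tc\in e_2\subseteq e_3$. But in the stalk at $e_3$ the element $tc$ has the same image as $rc=0$, a contradiction.
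\end{proof}

\begin{theorem}\label{thm:mult}
Let $y_1,y_2,y_3\in\cS(\bA)$ and $\theta(y_i)=(z_i,e_i)$. Then $T(y_1,y_2,y_3)$ if and only if both $T(z_1,z_2,z_3)$ and $T(e_1,e_2,e_3)$.
\end{theorem}

\begin{proof}
The forward implication is clear. For the converse, let $a\in y_1$ and $b\in y_2$; we show $ab\in y_3$. By Corollary~\ref{cor:nf} and primality, after decreasing $a$ we may assume that either $a\in C$, or $a=mr$ with $m\in z_1$ and $r\in R\cap e_1$. The same applies to $b$.

If $a=mr$ and $b=m'r'$, then $ab=mm'\wedge rr'$. Here $mm'\in z_3$ and $rr'\in e_3$, so $ab\in y_3$.

Otherwise we may assume $b\in C$. Then $e_2>o$, so the triple $(e_1,e_2,e_3)$ is of kind III and $e_1<o$. Hence $a=mr$, and $rb\in e_3$. Lemmas~\ref{lem:pi} and~\ref{lem:const} give
\[
m\in z_1=\pi(e_1)=\pi(e_3)\subseteq k(y_3).
\]
Therefore $ab=m(rb)\in y_3$.
\end{proof}

\section{Dual triples and the dual construction}\label{sec:triples}

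The properties of $\pi$ found above turn out to be sufficient as well as necessary.

\begin{definition}\label{def:triple}
A \emph{dual triple} $(\bZ,\bP,\pi)$ consists of a residuated space $\bZ$, a perfect space $\bP$, and a continuous map $\pi\colon P\setminus\{o\}\to Z$, the \emph{anchor}, such that:
\begin{enumerate}
\item every $\pi(e)$ is idempotent;
\item $\pi$ is constant on each triple of kind I or III;
\item $\pi(e)$ is reflexive whenever $e>o$.
\end{enumerate}
A \emph{morphism} $(\bZ,\bP,\pi)\to(\bZ',\bP',\pi')$ is a pair of morphisms $f\colon\bZ\to\bZ'$ and $g\colon\bP\to\bP'$ with $\pi'(g(e))=f(\pi(e))$ whenever $g(e)\neq o'$.
\end{definition}

In a morphism we always have $g(o)=o'$, because homomorphisms of perfect algebras preserve $R$ and $C$.

\begin{definition}
Given a dual triple, put $\rho(e)=\pi(e)$ for $e<o$ and $\rho(e)=\pi(e)^*$ for $e>o$. We define $\bZ\otimes_\pi\bP$ to be the set
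\[
Y=(Z\times\{o\})\cup\{(\rho(e),e):e\neq o\}
\]
with the topology, order and ternary relation induced from the product $\bZ\times\bP$.
\end{definition}

Fix a dual triple. By Lemma~\ref{lem:refl}(2), $\rho$ is continuous. Its domain is open, so $Y$ is closed in $Z\times P$, and is a Priestley space. We write $y=(y_Z,y_P)$, identify each $e\neq o$ with $(\rho(e),e)$, and say that $e$ lies \emph{over} $\pi(e)$. The kind of a triple of $Y$ is the kind of its projection to $P$. We use two facts repeatedly.
\begin{itemize}
\item Every triple of $\bP$ of kind I or III is a triple of $Y$. Indeed, its members lie over a single $p$, and we have $T(p,p,p)$ and, for kind III, $T(p,p^*,p^*)$.
\item Comparable points of $P^-$ lie over the same point, and so do comparable points of $P^+$. This follows from (S3) and Definition~\ref{def:triple}(2).
\end{itemize}

Let $R$ and $C$ be the radical and coradical of $\cA(\bP)$. For $H\in\cA(\bZ)$ and $K\in\cA(\bP)$, write $\wh H$ and $\wh K$ for their inverse images in $Y$.

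\begin{lemma}\label{lem:comp}
Let $U$ be a clopen up-set of $Y$ and let $H=\{z:(z,o)\in U\}$. There are unique $K\in R$ and $L\in C$ with
\[
\wh K=U\cup(Y\setminus\wh H),\qquad\wh L=U\setminus\wh H .
\]
Consequently $U=(\wh H\cap\wh K)\cup\wh L$.
\end{lemma}

\begin{proof}
Each $y$ is comparable with $(y_Z,o)$. Therefore $\wh H\setminus U\subseteq P^-$ and $U\setminus\wh H\subseteq P^+$. Both differences are compact and open in $Y$. The projection to $P$ is a homeomorphism from $Y\setminus(Z\times\{o\})$ onto the open set $P\setminus\{o\}$, so both are clopen in $P$. Since $\rho$ agrees on comparable points of $P^-$, and on comparable points of $P^+$, the first is a down-set of $P$ and the second an up-set. Let $K$ be the complement of the first, and let $L$ be the second. They are unique because $Y$ projects onto $P$.
\end{proof}

We call $(H,K,L)$ the \emph{components} of $U$. For $x\in P^-$ and $w\in P^+$ lying over $p$, we have
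\begin{equation}\label{eq:member}
x\in U\iff p\in H\text{ and }x\in K,\qquad
w\in U\iff p^*\in H\text{ or }w\in L .
\end{equation}
The next lemma is the central computation.

\begin{lemma}\label{lem:formulas}
If $U$ and $U'$ have components $(H,K,L)$ and $(H',K',L')$, then
\begin{align*}
U\cdot U'&=\bigl(\wh{HH'}\cap\wh{KK'}\bigr)\cup\bigl(\wh{KL'}\setminus\wh{\neg H}\bigr)\cup\bigl(\wh{K'L}\setminus\wh{\neg H'}\bigr),\\
U\to U'&=\bigl(\wh{H\to H'}\setminus D\bigr)\cup\wh{K\to L'},
\end{align*}
where $D=\bigl(\wh H\setminus\wh{K\to K'}\bigr)\cup\bigl(\wh{\neg H'}\setminus\wh{L\to L'}\bigr)$.
\end{lemma}

\begin{proof}
The sets $KK'$, $K\to K'$ and $L\to L'$ belong to $R$, so they contain $P^+\cup\{o\}$. The sets $KL'$, $K'L$ and $K\to L'$ belong to $C$, so they are contained in $P^+$. Recall also that if $y_P\leq o$, then $y\in U$ implies $y_Z\in H$, and that if $y_P\geq o$, then $y_Z\in H$ implies $y\in U$.

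\emph{The product.} If $y_P\geq o$, there is a triple $(y_1,y_2,y)$ of kind II with $y_1\in U$ and $y_2\in U'$ exactly when $y_Z\in HH'$. This settles the points with $y_P=o$.

Let $x\in P^-$ lie over $p$. Only triples of kind I end in $x$. By \eqref{eq:member}, $x\in U\cdot U'$ if and only if $p\in H\cap H'$ and $x\in KK'$. Since $p$ is idempotent, this agrees with the formula.

Let $w\in P^+$ lie over $p$. If $p^*\in HH'$, then $w$ belongs to both sides. Suppose $p^*\notin HH'$. Then $w\in U\cdot U'$ can be witnessed only by a triple of kind III. Consider triples $(x,w_1,w)$ with $x\in P^-\cap U$ and $w_1\in P^+\cap U'$. If one exists, then $p\in H$, and so $p^*\notin H'$ by Lemma~\ref{lem:refl}(1). By \eqref{eq:member}, such a triple therefore exists exactly when $p\in H$ and $w\in KL'$. By Lemma~\ref{lem:refl}(2), this says $w\in\wh{KL'}\setminus\wh{\neg H}$. Interchanging $U$ and $U'$ gives the third term.

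\emph{The residual.} Say that a triple $(y,y_1,y_2)$ is \emph{good} if $y_1\in U$ implies $y_2\in U'$. If $y_P\leq o$, all triples of kind II beginning with $y$ are good exactly when $y_Z\in H\to H'$. This settles the points with $y_P=o$.

Let $x\in P^-$ lie over $p$. If $p\notin H\to H'$, then $x$ belongs to neither side, so assume $p\in H\to H'$. We examine the triples beginning with $x$.

Those of kind I are all good if $p\notin H$. If $p\in H$, then $p\in H'$, and by \eqref{eq:member} they are all good exactly when $x\in K\to K'$.

Those of kind III are all good exactly when $p\notin\neg H'$ or $x\in L\to L'$. To see this, suppose first that no point of $P^+$ lies over $p$. Then there are no such triples, and $x\in L\to L'$. Otherwise $p$ is reflexive. If $p\notin\neg H'$, then $p^*\in H'$, and all the triples are good. If $p\in\neg H'$, then $p^*\notin H'$, whence $p^*\notin H$ by Lemma~\ref{lem:refl}(1). By \eqref{eq:member}, the triples are then all good exactly when $x\in L\to L'$.

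Thus $x\in U\to U'$ if and only if $x\notin D$, as the formula asserts.

Finally, let $w\in P^+$ lie over $p$, and note that $w\notin D$. The triples beginning with $w$ have the form $(w,x,w_2)$, with $x\in P^-$ and $w_2\in P^+$ over $p$. If $p^*\in H\to H'$, then $p\notin H$ or $p^*\in H'$ by Lemma~\ref{lem:refl}(3), and they are all good. Otherwise $p\in H$ and $p^*\notin H'$, and by \eqref{eq:member} they are all good exactly when $w\in K\to L'$.
\end{proof}

\begin{lemma}\label{lem:space}
The structure $\bY=\bZ\otimes_\pi\bP$ is a residuated space.
\end{lemma}

\begin{proof}
Axiom (S1) is inherited from the factors. So is (S5), by taking inverse images of separating up-sets in a factor where the relation fails. Axiom (S4) follows from Lemma~\ref{lem:formulas}.

For (S3), the relation $T(u,y,y')$ implies $y\leq y'$ in each coordinate. Conversely, by (S1) it suffices to find $u$ with $T(u,y,y)$ for each $y$. If $y=(z,o)$, choose $u'$ with $T(u',z,z)$ in $\bZ$ and take $u=(u',o)$. If $y=e\neq o$, choose $u$ with $T(u,e,e)$ in $\bP$. This triple is of kind I or III, so it is a triple of $Y$.

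For (S2), suppose $T(y_1,y_2,u)$ and $T(u,y_3,y_4)$, and write $y_i=(z_i,e_i)$. Applying (S2) in the factors, we obtain $z\in Z$ and $e\in P$ with
\[
T(z_2,z_3,z),\quad T(z_1,z,z_4),\quad T(e_2,e_3,e),\quad T(e_1,e,e_4).
\]
If $e=o$, take $v=(z,o)$. Otherwise put $p=\pi(e)$; we claim that $v=(\rho(e),e)$ works.

If $e<o$, then $(e_2,e_3,e)$ is of kind I, so $T(y_2,y_3,v)$ holds and $z_2=z_3=p$. Hence $p\leq z$, and (S1) gives $T(z_1,p,z_4)$. Thus $T(y_1,v,y_4)$.

If $e>o$, then $(e_1,e,e_4)$ is of kind III, so $T(y_1,v,y_4)$ holds and $z_4=p^*$. Hence $z\leq p^*$, and (S1) gives $T(z_2,z_3,p^*)$. Thus $T(y_2,y_3,v)$.
\end{proof}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every dual triple, $\bZ\otimes_\pi\bP$ is the extended Priestley dual of a layered algebra with skeleton isomorphic to $\cA(\bZ)$ and perfect part isomorphic to $\cA(\bP)$. This algebra is an MTL-algebra if and only if $\bZ$ and $\bP$ are semilinear.
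\item Every layered algebra arises in this way, up to isomorphism.
\item The construction is a dual equivalence between the category of dual triples and the category of layered algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{lem:space}, $\cA(\bY)$ is an algebra. For $U$ with components $(H,K,L)$, define $\gamma U=\wh H$.

Lemma~\ref{lem:formulas}, read on $Z\times\{o\}$, shows that $U\mapsto H$ is a homomorphism. The components of $\wh H$ are $(H,1,0)$. Those of $\wh K$ are $(1,K,0)$ for $K\in R$, and those of $\wh L$ are $(0,1,L)$ for $L\in C$. Substituting these in Lemma~\ref{lem:formulas} shows that the inverse image maps from $\cA(\bZ)$ and $\cA(\bP)$ are homomorphisms. They are injective because both projections are onto. So $\gamma$ is a retraction, its image is the copy of $\cA(\bZ)$, and by Lemma~\ref{lem:comp} the set $\gamma^{-1}\{0,1\}$ is the copy of $\cA(\bP)$. In particular, (L2) holds.

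For (L1), apply the residual formula to $U\to\gamma U$ and to $\gamma U\to U$. In both cases $H'=H$, so $H\to H'=Z$ and $D\subseteq\wh H\cup\wh{\neg H}$. Hence every point outside $\gamma U\cup\neg\gamma U$ lies in $U\leftrightarrow\gamma U$. The claim about MTL-algebras is Corollary~\ref{cor:nf}(3).

(2) Let $(\bA,\gamma)$ be layered. By Lemmas~\ref{lem:pi} and~\ref{lem:const}, the map $\pi$ of Section~\ref{sec:pairs} is an anchor. By Theorems~\ref{thm:points} and~\ref{thm:mult}, $\theta$ is an isomorphism from $\cS(\bA)$ onto $\cS(\bM)\otimes_\pi\cS(\bN)$. If $U$ corresponds to $a\in A$, then its first component is $\{z:a\in\gamma^{-1}[z]\}=\{z:\gamma a\in z\}$. So the two retractions correspond.

(3) Consider dual triples with spaces $Y$ and $Y'$, and morphisms $f\colon\bZ\to\bZ'$ and $g\colon\bP\to\bP'$. Since $f$ is dual to a homomorphism preserving $\neg$, it commutes with $^*$. Also, $g$ is isotone and $g(o)=o'$. So the condition $\pi'(g(e))=f(\pi(e))$ for $g(e)\neq o'$ is equivalent to the same condition for $\rho$ and $\rho'$. In other words, $(f,g)$ is a morphism of dual triples if and only if $f\times g$ maps $Y$ into $Y'$.

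In that case, let $h$ be inverse image under $f\times g\colon Y\to Y'$. It commutes with all set-theoretic Boolean operations, and
\[
h(\wh H)=\wh{f^{-1}[H]},\qquad h(\wh K)=\wh{g^{-1}[K]}
\]
for $H\in\cA(\bZ')$ and $K\in\cA(\bP')$. Hence $h$ sends a set with components $(H,K,L)$ to the set with components $(f^{-1}[H],g^{-1}[K],g^{-1}[L])$. So $h$ commutes with the retractions, and by Lemma~\ref{lem:formulas} it preserves $\cdot$ and $\to$. We obtain a contravariant functor. It is faithful by the displayed equations, and essentially surjective by (2).

For fullness, let $h\colon\cA(\bY')\to\cA(\bY)$ be a morphism of layered algebras. It restricts to the skeletons and to the perfect parts, so the displayed equations hold for suitable morphisms $f$ and $g$. The Priestley dual of $h$ is then the restriction of $f\times g$ to $Y$. In particular $f\times g$ maps $Y$ into $Y'$, so $(f,g)$ is a morphism of dual triples that induces $h$.
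\end{proof}

\section{Rotations and dual quadruples}\label{sec:rot}

When the coradical is regular, the upper half of $\bP$ can be recovered from the lower half. A \emph{radical space} is a perfect space whose centre is its greatest point. These are the duals of the algebras $\mathbf2\oplus\bR$, and the semilinear ones are the duals of GMTL-algebras used in \cite{FU}. If $\bN$ is perfect with radical $\bR$, then the down-set of the centre in $\cS(\bN)$ is the radical space $\cS(\mathbf2\oplus\bR)$.

\begin{definition}
Let $\bX$ be a radical space, and let $\Delta$ be a continuous closure operator on $X$ such that $T(x_1,x_2,x_3)$ implies $T(\Delta x_1,\Delta x_2,\Delta x_3)$. The \emph{rotation} $\bX^\Delta$ is obtained by placing above $X$ an order-reversed copy $\{+x:\Delta x=x\}$ of the closed subspace of fixed points, and identifying $+o$ with $o$. Its triples of kind I are those of $\bX$, it has all triples of kind II, and its triples of kind III are given, up to symmetry, by
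\[
T(x,+x_1,+x_2)\iff T(x,x_2,x_1).
\]
\end{definition}

\begin{theorem}\label{thm:rot}
The rotations $\bX^\Delta$ are exactly the duals of the perfect algebras that have regular coradical and satisfy $\neg(a\wedge b)=\neg a\vee\neg b$. Restriction is a bijection from the anchors on $\bX^\Delta$ to those anchors on $\bX$ for which $\pi(x)$ is reflexive whenever $\Delta x=x\neq o$.
\end{theorem}

\begin{proof}
Let $\bN$ be such an algebra, and let $X$ be the down-set of $o$ in $\cS(\bN)$. Negation is a dual lattice endomorphism. So $^*$ is a continuous order-reversing self-map of $\cS(\bN)$, with $o^*=o$ and $e^{**}=\{a:\neg\neg a\in e\}$. Put $\Delta x=x^{**}$ for $x\in X$. This is a continuous closure operator, and it preserves $T$ because $\neg\neg a\cdot\neg\neg b\leq\neg\neg(ab)$.

Regularity of the coradical gives $w^{**}=w$ for $w\geq o$. Hence $x\mapsto x^*$ is an order-reversing homeomorphism from the fixed points of $\Delta$ onto the up-set of $o$. Moreover, $T(e_1,e_2,e_3)$ implies $T(e_1,e_3^*,e_2^*)$: if $a\in e_1$ and $\neg(ab)\in e_2$, then $\neg b\geq a\cdot\neg(ab)\in e_3$. Applying this in both directions gives $T(x,x_1^*,x_2^*)\iff T(x,x_2,x_1)$ for fixed points $x_1,x_2$. So $\cS(\bN)\cong\bX^\Delta$.

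Conversely, let $\bX=\cS(\mathbf2\oplus\bR)$ and $\Delta$ be given. We follow \cite[Section 6]{FU}. By Priestley duality, $\Delta$ is inverse image under a lattice endomorphism $\delta$, which restricts to a closure operator on $R$. Suppose $\delta a\cdot\delta b$ lies in a prime filter $x_3$. The extension property gives a triple $(x_1,x_2,x_3)$ with $\delta a\in x_1$ and $\delta b\in x_2$. Then $ab\in\Delta x_3$, that is, $\delta(ab)\in x_3$. So $\delta a\cdot\delta b\leq\delta(ab)$, and $\delta$ is a nucleus.

We form the $\delta$-rotation of \cite{AFU,BMU}, which goes back to Jenei \cite{Je}. Let $C=\{s':s\in\delta[R]\}$ be an order-reversed copy of the sublattice $\delta[R]$, and put
\[
r\cdot s'=(r\to s)',\qquad r\to s'=\delta(rs)',\qquad s'\to t'=t\to s .
\]
The first formula defines a monoid action. For $c=s'$ and $d=t'$, each inequality in \eqref{eq:module} is equivalent to $rt\leq s$. So Lemma~\ref{lem:module} yields a perfect algebra, in which $\neg r=\delta(r)'$ and $\neg s'=s$. It has regular coradical, it satisfies $\neg(a\wedge b)=\neg a\vee\neg b$, and $\neg\neg$ agrees with $\delta$ on $R$. By the first part its dual is $\bX^\Delta$.

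Finally, let $\pi$ be an anchor on $\bX^\Delta$, and let $\Delta x=x\neq o$. Choose $u$ with $T(u,+x,+x)$. Then $u<o$ and $T(u,x,x)$, so $\pi(+x)=\pi(u)=\pi(x)$. Conversely, the rule $\pi(+x)=\pi(x)$ extends any anchor on $\bX$ with the stated property to an anchor on $\bX^\Delta$.
\end{proof}

Thus the layered algebras with such a perfect part have as duals exactly the spaces $\bZ\otimes_\pi\bX^\Delta$ built from \emph{dual quadruples} $(\bZ,\bX,\pi,\Delta)$, and $\bZ$ is arbitrary. This includes all distributive members of $\mathsf{MVR}_n$. Indeed, the two conditions on the perfect part hold in generalized $n$-rotations, and they are expressed by identities because $R$ and $C$ are the sets of values of $\gamma a\to a$ and $a\cdot\neg\gamma a$.

\begin{remark}
The srDL-algebras are the semilinear layered algebras with Boolean skeleton and regular coradical. So the theorem of \cite{FU} corresponds to the case in which $\bX$ is semilinear and $\bZ$ is a Stone space with $T$ the diagonal. Every point $p$ of such a space is idempotent, and $p^*=p$.

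The maps $\upsilon_U(x)=\{r:u\vee r\in x\}$ of \cite{FU}, where $U$ is the clopen set of a Boolean element $u$, are recovered from the anchor. For $x\neq o$ we have $\upsilon_U(x)=o$ if $\pi(x)\in U$, and $\upsilon_U(x)=x$ otherwise. Thus $z$ \emph{fixes} $x$ in the sense of \cite{FU} exactly when $x=o$ or $z=\pi(x)$. As in Section~4 of that paper, the points $x$ with $\Delta x=o$ contribute nothing to the upper half.
\end{remark}

At the other extreme, a trivial coradical gives the following.

\begin{corollary}
The category of nontrivial BL-algebras is dually equivalent to the category of dual triples $(\bZ,\bX,\pi)$ in which $\bZ$ is the dual of an MV-algebra and $\bX$ is the radical space of a basic hoop.
\end{corollary}

\begin{proof}
By Example~\ref{ex:main}(3), each BL-algebra gives such a triple. Conversely, by Lemma~\ref{lem:stalk}, each stalk of the algebra of such a triple is the ordinal sum of an MV-chain and a totally ordered basic hoop. So the algebra is a BL-algebra and $\gamma=\neg\neg$. Homomorphisms commute with $\neg\neg$, so Theorem~\ref{thm:main} applies.
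\end{proof}

\section{The range of the construction}\label{sec:range}

\subsection{Retractions of MTL-algebras}

Our first result shows that, for MTL-algebras, the identities (L1) and (L2) are forced by the shape of the construction.

\begin{theorem}
Let $\gamma$ be a retraction of an MTL-algebra $\bA$ whose kernel is contained in $\Rad(\bA)$. The following are equivalent.
\begin{enumerate}
\item $\gamma$ is layered.
\item $y\mapsto(y\cap M,y\cap N)$ is an order embedding of $\cS(\bA)$ into $\cS(\bM)\times\cS(\bN)$.
\item $M\cup N$ generates $A$ as a lattice.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (2) and (3) are equivalent by Priestley duality, and (1) implies (3) by Corollary~\ref{cor:nf}.

Assume (3). For each $a\in A$ there are $r\in R$ and $c\in C$ with
\begin{equation}\label{eq:sandwich}
\gamma a\wedge r\leq a\leq\gamma a\vee c,
\end{equation}
since the elements with this property form a sublattice containing $M\cup N$.

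Fix a stalk, which is a chain. The up-set $\bar R$ consists of non-nilpotent elements, so it omits $0$. If $\bar r\leq\bar c$, then $r\cdot\neg c\in R$ has image $0$, which is impossible. Hence the down-set $\bar C$ lies strictly below $\bar R$. This gives (L2).

Let $m\in M$ with $\bar m\neq0,1$. If $\bar m=\bar s$ with $s\in R$, then \eqref{eq:sandwich} for $a=s\to m$ gives $\bar m\vee\bar c=1$. If $\bar m=\bar d$ with $d\in C$, then \eqref{eq:sandwich} for $a=m\cdot\neg d$ gives $\bar m\wedge\bar r=0$. Both are impossible in a chain, so $\bar C<\bar m<\bar R$. Now \eqref{eq:sandwich} gives $\bar a=\bar m$ whenever $\gamma a=m$, and (L1) follows.
\end{proof}

\subsection{Varieties of MTL-algebras}

We now assume no retraction and work with the radical itself. For $n\geq2$, consider the terms
\[
\nabla a=\neg\bigl((\neg a^{2n})^2\bigr),\qquad\gamma_n(a)=(a\vee\nabla a)\wedge\neg\nabla\neg a,
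\]
modelled on the retraction terms of \cite{CT,BMU}. Let $\Lay_n$ be the variety of MTL-algebras satisfying
\begin{equation}\label{eq:lay}
\neg a^n\vee\nabla a=1,\qquad\nabla b\leq\nabla a\vee\nabla\neg a\vee(a\to ab).
\end{equation}
Call an element $a$ of a chain \emph{intermediate} if it lies in neither the radical nor the coradical, that is, if $a$ and $\neg a$ are both nilpotent.

\begin{lemma}\label{lem:lay}
A nontrivial MTL-chain belongs to $\Lay_n$ if and only if
\begin{enumerate}
\item[(i)] $a^n=0$ for every nilpotent $a$, and
\item[(ii)] $ra=a$ whenever $r$ is in the radical and $a$ is intermediate.
\end{enumerate}
On every nontrivial $\bA\in\Lay_n$, the term $\gamma_n$ defines a layered retraction with kernel $\Rad(\bA)$.
\end{lemma}

\begin{proof}
We work first in a chain. If $a^n=0$, then $\nabla a=0$. If $a$ is in the radical, so is $b=a^{2n}$; then $\neg b\leq b$, so $(\neg b)^2=0$ and $\nabla a=1$. Hence (i) implies the first identity. Conversely, by that identity, $a^n\neq0$ implies $\nabla a=1$ and therefore $a^{2n}\neq0$. Iterating, we see that $a$ is not nilpotent, so (i) holds. Under (i), $\nabla$ is the characteristic function of the radical, and the second identity is equivalent to (ii).

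Assume (i) and (ii), and let $G$ be the set of intermediate elements. We claim that $G\cup\{0,1\}$ is a subalgebra. Let $a,b\in G$.
\begin{itemize}
\item If $ab$ is in the coradical, then (ii) gives $ab=\neg(ab)\cdot ab=0$. Hence $ab\in G\cup\{0\}$.
\item If $a>b$, then $a\to b$ is not in the radical, for otherwise $a=a(a\to b)\leq b$. Since $a\to b\geq b$, we get $a\to b\in G$.
\item The element $\neg a$ is not in the radical, and it lies above the last nonzero power of $a$, which belongs to $G$. So $\neg a\in G$.
\end{itemize}
The second item also shows that this subalgebra meets each class modulo the radical exactly once. The term $\gamma_n$ sends the radical to $1$, sends the coradical to $0$, and fixes $G$. It thus selects the representative of each class, so it is a retraction, and it satisfies (L1) and (L2).

These properties are expressed by identities, so they hold throughout $\Lay_n$. Finally, $\gamma_n(a)=1$ if and only if $a$ is non-nilpotent in every stalk, which is equivalent to $a\in\Rad(\bA)$.
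\end{proof}

For any algebra $\bA$, the dual $\cS(\bA)$ has three disjoint natural pieces. They consist of the prime filters that omit an element of the radical, those that meet the coradical, and those that are inverse images of prime filters of $\bA/\Rad(\bA)$. The construction of \cite{FU}, like ours, assembles the dual from these pieces. The next theorem says exactly when there are no other points.

\begin{theorem}\label{thm:varieties}
For a variety $\mathsf V$ of MTL-algebras, the following are equivalent.
\begin{enumerate}
\item $\mathsf V\subseteq\Lay_n$ for some $n\geq2$.
\item Every nontrivial $\bA\in\mathsf V$ has a layered retraction with kernel $\Rad(\bA)$.
\item For every nontrivial $\bA\in\mathsf V$, the three pieces cover $\cS(\bA)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:lay} shows that (1) implies (2), and Theorem~\ref{thm:points} shows that (2) implies (3). Assume (3).

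Let $a$ be an intermediate element of a chain in $\mathsf V$. The prime filter ${\uparrow}a$ contains the radical and misses the coradical, so it is a union of classes modulo the radical. For $r$ in the radical we get $ra\in{\uparrow}a$, that is, $ra=a$. Thus every chain in $\mathsf V$ satisfies (ii).

Suppose there is no $n$ for which all chains in $\mathsf V$ satisfy (i). For each $i\geq6$, choose a chain $\bA_i\in\mathsf V$ and a nilpotent $a_i\in A_i$ such that the least $k_i$ with $a_i^{k_i}=0$ satisfies $k_i\geq i$. Put
\[
b_i=a_i^{\lfloor k_i/2\rfloor},\qquad j_i=\lceil k_i/2\rceil-1 .
\]
Then $b_i^3=0$. Since $a_i^{j_i}b_i=a_i^{k_i-1}\neq0$, we have $\neg b_i<a_i^{j_i}$. As $3j_i\geq k_i$, this gives $(\neg b_i)^3=0$. Also $a_ib_i\neq b_i$, because $a_i$ is nilpotent and $b_i\neq0$.

A nonprincipal ultraproduct of the $\bA_i$ is a chain in $\mathsf V$. In it, the element $a$ determined by the $a_i$ is not nilpotent, the element $b$ determined by the $b_i$ is intermediate, and $ab\neq b$. This contradicts (ii). So (i) holds for some $n\geq2$, and since $\mathsf V$ is generated by its chains, $\mathsf V\subseteq\Lay_n$.
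\end{proof}

\begin{corollary}
For $n\geq2$, the category of nontrivial members of $\Lay_n$ is dually equivalent to the category of dual triples in which $\bZ$ and $\bP$ are semilinear and $\cA(\bZ)$ satisfies $a\vee\neg a^n=1$. The nontrivial members of $\mathsf{BP}_0$ correspond to those triples in which $\cA(\bZ)$ is Boolean.
\end{corollary}

\begin{proof}
In a chain of $\Lay_n$, each value of $\gamma_n$ is $1$ or has $n$th power $0$. So skeletons satisfy $a\vee\neg a^n=1$. Conversely, for a triple as described, Lemma~\ref{lem:stalk} shows that each stalk has radical $\bar R$ and satisfies (i) and (ii), and that $\gamma=\gamma_n$. Now apply Theorem~\ref{thm:main}.

Perfect chains have no intermediate elements and satisfy (i) with $n=2$. So they lie in $\Lay_2$, and $\gamma_2$ takes Boolean values throughout $\mathsf{BP}_0$. Conversely, if the skeleton is Boolean, then all stalks are perfect chains by Lemma~\ref{lem:stalk}.
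\end{proof}

The variety $\Lay_2$ also contains the weak nilpotent minimum algebras \cite{EG}. In their chains every product $ab$ is $0$ or $a\wedge b$, which gives (i) and (ii).

\subsection{The limits of any such construction}

We close by showing that the coradical cannot be omitted from the data, and that even with it one cannot reach all MTL-algebras.

\begin{theorem}\label{thm:no}
\leavevmode
\begin{enumerate}
\item There is a proper class of pairwise non-isomorphic perfect MTL-chains with the same Boolean skeleton, the same two-element radical, and the same restriction of $\neg\neg$ to the radical.
\item There is a proper class of pairwise non-isomorphic MTL-chains on which $\neg\neg$ is a retraction whose kernel is the radical, and which have the same three-element skeleton $\bM$ and the same three-element subalgebra $\bN$.
\end{enumerate}
Consequently, no construction whose input consists of the semisimple quotient, the radical, the coradical, and maps or relations among these or their duals produces the duals of all MTL-algebras.
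\end{theorem}

\begin{proof}
Let $H$ be any chain with least element $b$ and greatest element $t\neq b$. Let $\bR$ be the two-element CIDRL $\{s<1\}$.

(1) Make $H$ an $\bR$-module by setting $sh=b$, $s\to h=t$, and $h\to h'=s$ for $h>h'$, with the remaining values forced. Lemma~\ref{lem:module} gives a perfect chain with radical $\bR$, in which $\neg\neg s=\neg t=s$.

(2) On the chain $\{0\}<H<\{s,1\}$, let $1$ be the unit and $0$ be absorbing, and put
\[
ss=s,\qquad sh=b,\qquad hh'=0\qquad(h,h'\in H).
\]
This commutative operation is isotone. It is associative: a product of $s$, $s$ and $h$ is $b$ in either bracketing, and any product with two factors in $H$ is $0$. It is residuated, with
\[
h\to h'=s\ \ (h>h'),\qquad\neg h=t,\qquad s\to h=t,\qquad\neg s=0 .
\]
The radical is $\{s,1\}$, and its congruence classes are $\{0\}$, $H$ and $\{s,1\}$. The set $M=\{0,t,1\}$ is a subalgebra isomorphic to the three-element MV-chain, and $\neg\neg$ sends each element to the member of $M$ in its class. So $\neg\neg$ is a retraction, and $N=\{0,s,1\}$.

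In both parts $H$ may have any cardinality at least $2$. For the final claim, the three algebraic pieces in (2) and their duals are fixed finite structures. They admit only a set of connecting maps and relations, whereas the chains have a proper class of pairwise non-isomorphic duals.
\end{proof}

\section{Conclusion}

The dual of a layered algebra lies inside the product of two simpler duals, and a single continuous map determines its position. This accounts at once for the order, the topology, the multiplication and the morphisms, for an arbitrary skeleton and without semilinearity. The rotation in \cite{FU} appears as a separate fact about perfect algebras with regular coradical. Among varieties of MTL-algebras, the subvarieties of the $\Lay_n$ are exactly those whose duals are assembled from the semisimple quotient, the radical and the coradical.

Two limitations remain. Our results need distributivity, so they do not subsume the algebraic representation of non-distributive algebras in \cite{BMU}. Also, Theorem~\ref{thm:varieties} does not prevent a particular variety outside every $\Lay_n$, such as that of MV-algebras, from being described by a construction that creates further points. Theorem~\ref{thm:no} shows that no such construction can work for all MTL-algebras.

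\end{document}
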